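# Plurisubharmonicity of energy on Teichmüller space for polyhedral and other singular targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledo proved that the energy of harmonic maps into a manifold of nonpositive Hermitian curvature is plurisubharmonic on Teichmüller space. Kim, Wan and Zhang strengthened this to plurisubharmonicity of $-1/E$. We prove the stronger conclusion for every isometric action on a CAT(0) space built from convex pieces of such manifolds, however the pieces are glued, and for ultralimits of these spaces. This includes all piecewise Euclidean or hyperbolic CAT(0) complexes with finitely many shapes. We also extend the Siu–Sampson pluriharmonicity theorem to these complexes, and show that the CAT(0) condition alone does not imply plurisubharmonicity.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two, with Teichmüller space $\mathcal T$. All CAT(0) spaces in this paper are complete. For a CAT(0) space $X$ and a homomorphism $\rho:\pi_1S\to\operatorname{Isom}(X)$, put
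$$E_\rho(J)=\inf\Big\{\tfrac12\int_S|du|_J^2\,dA\ :\ u:\widetilde S\to X\text{ Lipschitz and }\rho\text{-equivariant}\Big\}.$$
This is a function on $\mathcal T$. If $X$ is the universal cover of a closed nonpositively curved manifold, it is the energy of a harmonic map in the homotopy class given by $\rho$.

### Previous results

A Riemannian manifold $N$ has *nonpositive Hermitian curvature* if $R^N(Z,W,\bar Z,\bar W)\le0$ for all complex tangent vectors $Z,W$.

* Extending work of Tromba, Toledo [To] proved that $E_\rho$ is plurisubharmonic for such targets, assuming uniqueness of the harmonic maps.
* Kim, Wan and Zhang [KWZ] proved under the same assumptions that $-1/E_\rho$ is plurisubharmonic. This is the strongest general statement I know of. Slegers [Sl] and Tošić [Tos] studied strictness.
* For the $\mathbb R$-tree dual to a measured foliation, $E_\rho$ is extremal length. Liu and Su [LiS] proved that it is plurisubharmonic, and Miyachi [Mi] that its logarithm is.

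The smooth results are closely tied to the Bochner formula of Siu [Si] and Sampson [Sa]. Rigidity formulas of this kind have been extended to Euclidean buildings [GS, BDM], hyperbolic buildings and related complexes [DMV], and the Weil–Petersson completion [DM]. These proofs use the special structure of the target to show that harmonic maps have small singular sets. Delzant and Py [DP, §1] point out that the implication "harmonic $\Rightarrow$ pluriharmonic" is unavailable even for CAT(0) cube complexes. For general CAT(0) targets, Bochner inequalities of Eells–Sampson type are known [Fr, ZZZ].

### New results

**Definition.** A *piece* of a CAT(0) space $X$ is a closed convex subset that embeds isometrically, as a metric space, in a Riemannian manifold of nonpositive Hermitian curvature. The manifold need not be complete. We call $X$ *admissible* if every separable subset of $X$ is covered by countably many pieces.

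Nothing is assumed about how the pieces meet. The following spaces are admissible.

1. Hadamard manifolds of nonpositive Hermitian curvature.
2. Piecewise Euclidean or piecewise hyperbolic CAT(0) complexes that are locally finite or have finitely many shapes. Indeed, small closed balls in open cells are pieces, and a separable set meets only countably many open cells (see [BH, I.7]). This covers all finite-dimensional CAT(0) cube complexes, Davis complexes and hyperbolic buildings.
3. Finite products of admissible spaces.

**Theorem A.** *Let $X$ be an admissible space or a Euclidean building. More generally, let $X$ be a closed convex subset of an ultralimit of such spaces. For every $\rho:\pi_1S\to\operatorname{Isom}(X)$, either $E_\rho\equiv0$, or $E_\rho$ is positive and continuous and*
$$-1/E_\rho\ \text{ is plurisubharmonic on }\mathcal T.$$
*In the latter case $\log E_\rho$ and $E_\rho$ are also plurisubharmonic.*

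Example 1 recovers Toledo's main theorem and the theorem of Kim–Wan–Zhang. Theorem A does not require $X$ to be smooth or locally compact, nor equivariant harmonic maps to exist or be unique.

Toledo's motivation was Gromov's approach to Siu–Sampson rigidity. Our method also extends the Siu–Sampson theorem itself, which supplies the missing implication for cube complexes.

**Theorem B.** *Let $Y$ be a compact Kähler manifold, let $\pi_1Y$ act isometrically on an admissible space $X$, and let $F:\widetilde Y\to X$ be an equivariant harmonic map. Then $F\circ\gamma$ is harmonic for every holomorphic map $\gamma$ from a Riemann surface to $\widetilde Y$.*

Some hypothesis beyond CAT(0) is necessary in Theorem A.

**Theorem C.** *For every $\varepsilon\in(0,1)$ there are a closed $4$-manifold $N$ with sectional curvatures in $[-4-\varepsilon,-1+\varepsilon]$, a surface $S$, and $\rho:\pi_1S\to\pi_1N$ such that $E_\rho$ is not plurisubharmonic. Consequently $\widetilde N$ does not embed isometrically in any ultralimit of admissible spaces. In particular, it is not a pointed Gromov–Hausdorff limit of CAT(0) complexes as in Example 2, of any dimensions.*

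The pinching is optimal, since curvature in $[-4,-1]$ implies nonpositive Hermitian curvature [He, YZ]. Petrunin [Pe] found obstructions to polyhedral approximation under lower curvature bounds.

### Method

We prove nothing about the size of singular sets. For a harmonic map into *any* CAT(0) space, we show that the Siu–Sampson expression is a measure. A theorem of De Philippis and Rindler then forces its singular part to be nonnegative (§3).

For admissible targets, the map agrees to infinite order with smooth harmonic maps near almost every point (§4). This controls the absolutely continuous part (§5). An adiabatic limit on the universal curve then gives Theorem A (§6).

## 2. Preliminaries

Let $(U,g)$ be a Riemannian $n$-manifold. A map $U\to X$ is *harmonic* if it locally minimizes energy. Differential inequalities are meant in the sense of distributions. We usually work in a chart, and $B_r$ denotes a coordinate ball. Fix a smooth $\eta\ge0$ supported in $B_1$ with integral one, and put $\eta_h=h^{-n}\eta(\cdot/h)$.

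We use four known facts.

**(P1)** ([KS, §§1.9, 2.3], [Ki]) A locally Lipschitz map $u:U\to X$ has a *pullback tensor* $G_u$, a locally bounded field of positive semidefinite symmetric bilinear forms. For almost every $x$ and all $v$,
$$G_u(x)(v,v)=\lim_{h\to0}h^{-2}d^2(u(x),u(x+hv)).$$
The energy is $\frac12\int e_u$, where $e_u=|du|^2=\operatorname{tr}_gG_u$.

**(P2)** ([KS, Theorems 2.2, 2.4.6]) The Dirichlet problem on a compact Lipschitz domain has a unique minimizer. Minimizers are locally Lipschitz in the interior, with bounds depending only on the energy and the geometry of the domain.

**(P3)** (Reshetnyak's inequality; see [KS, §2.1], [BN]) For $p,p',q,q'\in X$,
$$|d^2(p,q)+d^2(p',q')-d^2(p,q')-d^2(p',q)|\le2\,d(p,p')\,d(q,q').$$

**(P4)** ([DR, Theorem 1.1]) Let $\mu$ be a vector-valued Radon measure with $\sum_{|\alpha|=k}A_\alpha\partial^\alpha\mu=0$, where the $A_\alpha$ are constant matrices. At $|\mu|^s$-almost every point there is $\xi\in\mathbb R^n\setminus\{0\}$ with
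$$\sum_{|\alpha|=k}\xi^\alpha A_\alpha\frac{d\mu}{d|\mu|}=0.$$
The superscript $s$ denotes the singular part with respect to Lebesgue measure.

Write $\Phi_u(x,y)=d^2(u(x),u(y))$. Integrating the speed along segments gives, for each $h,v$ and almost every $x$,
$$\Phi_u(x,x+hv)\le h\int_0^hG_u(x+sv)(v,v)\,ds.\tag{2.1}$$
Suppose that $u_j:U\to X_j$ are locally uniformly Lipschitz and $\Phi_{u_j}\to\Phi_u$. Pass to the limit in (2.1), divide by $h^2$, and let $h\to0$. This shows that $G_u$ is at most any weak-* limit of the $G_{u_j}$. Hence
$$\int\varphi\,e_u\le\liminf_j\int\varphi\,e_{u_j}\qquad(0\le\varphi\in C_c(U)).\tag{2.2}$$

The next lemma is standard; compare [GS, §2].

**Lemma 2.1.** *A harmonic map $u$ satisfies*
$$\Delta\,d^2(u,p)\ge2e_u\qquad\text{for all }p\in X.\tag{2.3}$$

*Proof.* Let $r=d(u,p)$ and $s=1-\tau\varphi$, where $\varphi\ge0$ is smooth with small support and $\tau>0$ is small. Let $u_\tau(x)$ be the point of $[p,u(x)]$ at distance $s(x)r(x)$ from $p$. Denoting values at $x'$ by primes, triangle comparison gives
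$$d^2(u_\tau,u_\tau')\le ss'\,d^2(u,u')+(s-s')(sr^2-s'r'^2).$$
Thus $e_{u_\tau}\le s^2e_u+\langle\nabla s,\nabla(sr^2)\rangle$. Minimality, to first order in $\tau$, gives $-\int\langle\nabla\varphi,\nabla r^2\rangle\ge2\int\varphi e_u$. ∎

### A two-point inequality

We now double the variables, in the spirit of the difference arguments of [KS, §2.4] and [ZZ]. Let $u,w:U\to X$ be locally Lipschitz maps satisfying (2.3), and put $\Phi(x,y)=d^2(u(x),w(y))$. Define
$$K(x,y)(a,b)=-\tfrac12a^ib^j\partial_{x^i}\partial_{y^j}\Phi .$$
Applying (P3) to double difference quotients shows that $K$ is a locally bounded function, and that almost everywhere
$$|K(a,b)|^2\le G_u(x)(a,a)\,G_w(y)(b,b).$$
Therefore
$$q(a,b):=G_u(x)(a,a)+G_w(y)(b,b)-2K(a,b)\ge\Big(\sqrt{G_u(x)(a,a)}-\sqrt{G_w(y)(b,b)}\Big)^2.\tag{2.4}$$
So $q$ is a locally bounded field of nonnegative quadratic forms on $\mathbb R^n\times\mathbb R^n$.

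Let $V_1,\dots,V_n$ be the Gram–Schmidt orthonormal frame of the chart, and write $\Delta=\sum_{i\ge1} V_i^2+V_0$. On $U\times U$ put $\widehat V_i=V_i(x)\cdot\partial_x+V_i(y)\cdot\partial_y$ and
$$L=\sum_{i\ge1}\widehat V_i^2+\widehat V_0=\Delta_x+\Delta_y+2\sum_{i\ge1}(V_i(x)\cdot\partial_x)(V_i(y)\cdot\partial_y).$$
Applying (2.3) in each variable gives
$$L\Phi\ge2\sum_{i\ge1}q(V_i(x),V_i(y))\ge0.\tag{2.5}$$
In the coordinates $(x,v)$ defined by $y=x+hv$,
$$\widehat V_i=V_i(x)\cdot\partial_x+\frac{V_i(x+hv)-V_i(x)}h\cdot\partial_v .$$
Thus $L$ becomes an operator $L_h$ whose coefficients are smooth up to $h=0$. The limit $L_0$ acts as $\Delta$ on functions of $x$. On functions $G(x)(v,v)$ it acts through the operator $\sum\mathcal L_{V_i}^2+\mathcal L_{V_0}$ on tensors, where $\mathcal L$ is the Lie derivative.

**Lemma 2.2.** *If the locally Lipschitz maps $u,w$ satisfy (2.3), then $d^2(u,w)$ is subharmonic. Moreover, any such map $u$ is harmonic.*

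*Proof.* Letting $h\to0$ in $L_h[\Phi(x,x+hv)]\ge0$ gives the first claim. For the second, let $w$ be the minimizer on a small ball with the boundary values of $u$. Then $d^2(u,w)$ is subharmonic with zero trace, so $u=w$. ∎

## 3. Second-order estimates for arbitrary CAT(0) targets

For a symmetric tensor $G$ in a chart, define the constant-coefficient operator
$$\mathcal R(G)_{ijkl}=\partial_i\partial_kG_{jl}+\partial_j\partial_lG_{ik}-\partial_i\partial_lG_{jk}-\partial_j\partial_kG_{il}.$$
All tensors are extended complex multilinearly.

**Proposition 3.1.** *Let $g$ be a smooth metric on $\bar B_4\subset\mathbb R^n$. Let $F:B_4\to X$ be a $\Lambda$-Lipschitz harmonic map into any CAT(0) space, and put $G=G_F$. On $B_1$ the following hold.*

*(a) $G\in W^{1,2}$.*

*(b) If $F'$ is another such map, possibly with a different target, then*
$$\|G_F-G_{F'}\|_{L^1(B_1)}\le C\sup|\Phi_F-\Phi_{F'}|^{1/3}.$$

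*(c) $\mathcal R(G)$ is a Radon measure.*

*(d) $\mathcal R(G)^s(Z,W,\bar Z,\bar W)\ge0$ for all continuous complex vector fields $Z,W$.*

*The constant $C$ depends only on $n$, $\Lambda$ and $C^3$ bounds for $g$ and $g^{-1}$.*

*Proof.* Apply the two-point inequality with $u=w=F$, and let $0<h\le1/4$. The functions $h^{-2}\Phi(x,x+hv)$ are uniformly bounded on $B_3\times B_3$. Divide (2.5) by $h^2$ and test it against a fixed nonnegative cutoff in $(x,v)$, supported in $B_3\times B_3$ and equal to one on $B_2\times B_2$. This gives
$$\int_{B_2}\int_{B_2}\sum_iq\big(V_i(x),V_i(x+hv)\big)\,dv\,dx\le Ch^2.$$

Let $Q(x,y)$ be the quadratic form $a\mapsto q(a,a)$. If $a=\sum c_iV_i(x)$ and $b=\sum c_iV_i(y)$, then
$$q(a,a)\le2q(a,b)+2q(0,a-b)\le C|a|^2\Big(\sum_iq(V_i(x),V_i(y))+|x-y|^2\Big).$$
We obtain the basic estimate
$$\int_{B_2}\int_{B_2}|Q(x,x+hv)|\,dv\,dx\le Ch^2.\tag{3.1}$$

**(a)** By (2.4), $|G(x)-G(y)|^2\le C|Q(x,y)|$. Since $\int\eta=1$ and $\int\nabla\eta=0$, estimate (3.1) gives
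$$\|\eta_h*G-G\|_{L^2(B_1)}\le Ch,\qquad\|\nabla(\eta_h*G)\|_{L^2(B_1)}\le C.\tag{3.2}$$
This proves (a).

**(b)** Put $\Psi=-\frac12\Phi*(\eta_h\otimes\eta_h)$, a smooth symmetric function of $(x,y)$. We write $x$-derivatives before a bar and $y$-derivatives after it. By the definition of $Q$,
$$2\Psi_{a|a}(x,y)=(\eta_h*G)(x)(a,a)+(\eta_h*G)(y)(a,a)-\big(Q(a)*(\eta_h\otimes\eta_h)\big)(x,y).\tag{3.3}$$
Define
$$G^h_{ij}(x)=\Psi_{i|j}(x,x),\qquad m_h(x)=h^{-2n}\iint_{B_h(x)\times B_h(x)}|Q|.$$
By (3.1) and Fubini, $\int_{B_1}m_h\le Ch^2$. By (3.3), $|G^h-\eta_h*G|\le Cm_h$. Together with (3.2), this gives
$$\|G^h-G\|_{L^1(B_1)}\le Ch.\tag{3.4}$$
If $\delta=\sup|\Phi_F-\Phi_{F'}|$, then $|G_F^h-G_{F'}^h|\le C\delta h^{-2}$. Hence $\|G_F-G_{F'}\|_{L^1}\le C(h+\delta h^{-2})$ for all $h\le 1/4$. Optimizing in $h$ proves (b) for $\delta\le4^{-3}$, and (b) is trivial for larger $\delta$.

**(c)** On expanding $\mathcal R(G^h)$, the terms with three derivatives on one side of the bar cancel. What remains is the Gauss identity
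$$\mathcal R(G^h)_{ijkl}(x)=2(\Psi_{il|jk}-\Psi_{ik|jl})(x,x).\tag{3.5}$$
Differentiate (3.3) once in $x$ and once in $y$, both in the direction $b$. The first two terms on the right disappear, so
$$|\Psi_{ab|ab}(x,x)|\le Ch^{-2}m_h(x)\qquad(|a|=|b|=1).$$

Now $\sigma(ab,cd)=\Psi_{ab|cd}(x,x)$ is a symmetric bilinear form on $\operatorname{Sym}^2\mathbb R^n$. On such forms, $\sup_{|a|=|b|=1}|\sigma(ab,ab)|$ is a norm. Indeed, suppose that it vanishes. The coefficient of $s^2$ in $\sigma((a+sb)^2,(a+sb)^2)=0$ is $2\sigma(a^2,b^2)+4\sigma(ab,ab)$. So $\sigma(a^2,b^2)=0$, and squares span $\operatorname{Sym}^2\mathbb R^n$.

It follows from (3.5) that $|\mathcal R(G^h)|\le Ch^{-2}m_h$, which is bounded in $L^1(B_1)$. Since $G^h\to G$ in $L^1$, this proves (c).

**(d)** The functions $h^{-2}\Phi(x,x+hv)$ converge boundedly almost everywhere to $G(x)(v,v)$. By (2.5), $L_0[G(x)(v,v)]\ge0$. Thus the tensor distribution $\sum\mathcal L_{V_i}^2G+\mathcal L_{V_0}G$ is positive semidefinite, and so it is a measure. By (a), it differs by an $L^2$ tensor from
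$$A:=\partial_k\partial_l(g^{kl}G).$$
Hence $A$ is a measure and $A^s$ is positive semidefinite.

By (a) and (c), each $R^{kl}:=\mathcal R(g^{kl}G)$ is a measure with singular part $g^{kl}\mathcal R(G)^s$. Constant-coefficient operators commute, so the measure $\mu=(A,(R^{kl})_{k,l})$ satisfies
$$\mathcal R(A)-\partial_k\partial_lR^{kl}=0.$$
Let $\alpha\ge0$ and $r$ be the densities of $A^s$ and $\mathcal R(G)^s$ with respect to $|\mu|^s$. By (P4), at $|\mu|^s$-almost every point there is a real $\xi\ne0$ with
$$|\xi|_g^2\,r_{ijkl}=\xi_i\xi_k\alpha_{jl}+\xi_j\xi_l\alpha_{ik}-\xi_i\xi_l\alpha_{jk}-\xi_j\xi_k\alpha_{il}.$$
With $\zeta=\xi(Z)W-\xi(W)Z$, this gives $|\xi|_g^2\,r(Z,W,\bar Z,\bar W)=\alpha(\zeta,\bar\zeta)\ge0$. ∎

## 4. Smooth approximation at almost every point

**Proposition 4.1.** *Let $F:U\to X$ be harmonic, where $X$ is admissible or a Euclidean building. For almost every $x_0$ and all small $r$ there are maps $f_r:B_{8r}(x_0)\to X$ with the following properties. Each $f_r$ takes values in a piece and is a smooth harmonic map into the manifold containing that piece. For every $k$,*
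$$\sup_{B_{8r}(x_0)}d(F,f_r)+\int_{B_r(x_0)}|G_F-G_{f_r}|=O(r^k).\tag{4.1}$$

*Proof.* Up to a null set, $U$ is covered by countably many sets $F^{-1}(P)$ with $P$ a piece. For admissible $X$ this holds because $F(U)$ is separable. For buildings it follows from [BDM, Theorem 1.1]: outside a closed set of codimension two, $F$ maps locally into apartments. We may therefore assume that $x_0$ is a point of density one of the closed set $F^{-1}(P)$, where $P$ is a piece contained in a manifold $N$.

Let $\Pi:X\to P$ be the nearest-point projection, which is $1$-Lipschitz. We claim that $\psi=d^2(F,P)$ is subharmonic. On any small ball, let $f$ be the minimizer with boundary values $\Pi\circ F$. By uniqueness $f=\Pi\circ f$, so $\psi\le d^2(F,f)$. The right side is subharmonic by Lemma 2.2 and has the same trace as $\psi$. Thus $\psi$ lies below its harmonic extension on every small ball, which proves the claim.

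Put $M(r)=\sup_{B_r(x_0)}\psi$. The mean value inequality for nonnegative subharmonic functions gives
$$M(r/2)\le Cr^{-n}\int_{B_r(x_0)}\psi\le C\,\frac{|B_r(x_0)\setminus F^{-1}(P)|}{r^n}\,M(r).$$
The factor in front of $M(r)$ tends to zero. Iterating, $M(r)=O(r^k)$ for every $k$.

Let $f_r$ be the minimizer on $B_{8r}(x_0)$ with boundary values $\Pi\circ F$. By the maximum principle, $d^2(F,f_r)\le M(8r)$.

Choose $\varepsilon$ so that the closed ball of radius $2\varepsilon$ about $F(x_0)$ in $N$ is compact, convex and CAT(0). The set $P'=P\cap\bar B(F(x_0),\varepsilon)$ is closed and convex both in this ball and in $X$. For small $r$ the boundary values lie in $P'$. Projecting onto $P'$ in each space shows that $f_r$ takes values in $P'$ and also minimizes among maps to the ball in $N$. So $f_r$ is a locally Lipschitz weakly harmonic map to $N$, and hence is smooth.

The energy of $f_r$ is at most that of $\Pi\circ F$, hence at most $Cr^n$. Rescale the domain and the target by $1/r$. The rescaled domain metrics are uniformly controlled, and by (P2) both maps are uniformly Lipschitz on $B_4$. Proposition 3.1(b) gives
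$$r^{-n}\int_{B_r(x_0)}|G_F-G_{f_r}|\le C\big(r^{-1}\sup d(F,f_r)\big)^{1/3}.$$
This proves (4.1). ∎

We use the proposition as follows. Put $\varphi_r=\eta_r(\cdot-x_0)$. For every linear differential operator $\mathcal D$ with smooth coefficients, moving the derivatives onto $\varphi_r$ gives
$$\langle\mathcal D(G_F-G_{f_r}),\varphi_r\rangle\to0,\qquad\big\langle\mathcal D\big(d^2(F,p)-d^2(f_r,p)\big),\varphi_r\big\rangle\to0.\tag{4.2}$$
On the other hand, if $\mu$ is a Radon measure, then for almost every $x_0$ the numbers $\langle\mu,\varphi_r\rangle$ converge to the density of its absolutely continuous part at $x_0$.

## 5. A Siu–Sampson inequality for singular targets

Let $U$ be a Kähler manifold with Kähler form $\omega=i\,g(\partial_a,\partial_{\bar b})\,dz^a\wedge d\bar z^b$. To a symmetric tensor $G$ associate the real $(1,1)$-form
$$T=i\,G(\partial_a,\partial_{\bar b})\,dz^a\wedge d\bar z^b.$$
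For $G=G_u$ on a Riemann surface, $\int T$ is the energy of $u$.

In this section $\dim_{\mathbb C}U=2$. In holomorphic coordinates $(z,t)$, with $\upsilon=i\,dz\wedge d\bar z\wedge i\,dt\wedge d\bar t$,
$$i\partial\bar\partial T=\mathcal R(G)(\partial_z,\partial_t,\partial_{\bar z},\partial_{\bar t})\,\upsilon.\tag{5.1}$$
For a smooth real function $\ell$, define
$$\Sigma_\ell(G)=i\partial\bar\partial T+2\big(i\partial T\wedge\bar\partial\ell+i\partial\ell\wedge\bar\partial T\big)+2i\partial\ell\wedge\bar\partial\ell\wedge T+\tfrac14G(\nabla\ell,\nabla\ell)\,\omega^2.$$
This is a linear differential operator in $G$. The terms containing $\ell$ are what will give $-1/E$ rather than just $E$.

**Theorem 5.1.** *Let $X$ be as in Theorem A. Then $\Sigma_\ell(G_F)\ge0$ for every harmonic map $F$ from a Kähler surface to $X$ and every $\ell$.*

*Proof.* **Step 1: smooth targets.** Let $f$ be a smooth harmonic map to a manifold $N$ of nonpositive Hermitian curvature. Put $f_{a\bar b}=\nabla_a\partial_{\bar b}f$, and consider the real $f^*TN$-valued $(1,1)$-forms
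$$\beta_f=if_{a\bar b}\,dz^a\wedge d\bar z^b,\qquad b=i(\partial\ell\wedge\bar\partial f+\partial f\wedge\bar\partial\ell).$$
Here $T=i\langle\partial f\wedge\bar\partial f\rangle$, so $\partial T=-\langle\partial f\wedge\beta_f\rangle$. The Siu–Sampson identity [Si, Sa] reads
$$i\partial\bar\partial T=-\langle\beta_f\wedge\beta_f\rangle-2R^N(f_z,f_t,f_{\bar z},f_{\bar t})\,\upsilon.$$
Also
$$-\langle\beta_f\wedge b\rangle=i\partial T\wedge\bar\partial\ell+i\partial\ell\wedge\bar\partial T,\qquad-\langle b\wedge b\rangle=2i\partial\ell\wedge\bar\partial\ell\wedge T.$$
Therefore
$$\Sigma_\ell(G_f)\ge-\langle(\beta_f+b)\wedge(\beta_f+b)\rangle+\tfrac14|df(\nabla\ell)|^2\omega^2.$$
A real $(1,1)$-form with eigenvalues $\lambda_1,\lambda_2$ has square $\lambda_1\lambda_2\,\omega^2\le\frac14(\lambda_1+\lambda_2)^2\omega^2$. Apply this to the components of $\beta_f+b$ in an orthonormal basis of $f^*TN$. Since $\operatorname{tr}_\omega\beta_f=0$ and $\operatorname{tr}_\omega b=df(\nabla\ell)$, we get $\Sigma_\ell(G_f)\ge0$.

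**Step 2: admissible spaces and buildings.** By (5.1) and Proposition 3.1(a),(c),(d), $\Sigma_\ell(G_F)$ is a measure with nonnegative singular part. By (4.2) and Step 1, its density at almost every $x_0$ is
$$\lim_{r\to0}\langle\Sigma_\ell(G_F),\varphi_r\rangle=\lim_{r\to0}\langle\Sigma_\ell(G_{f_r}),\varphi_r\rangle\ge0.$$

**Step 3: ultralimits and convex subsets.** By projection, a harmonic map into a closed convex subset is harmonic into the ambient space. So let $X=\lim_{\mathcal U}X_j$ for a nonprincipal ultrafilter $\mathcal U$, with each $X_j$ as in Step 2. Let $\bar B$ be a closed coordinate ball on which $F$ is $\Lambda$-Lipschitz for the Euclidean metric.

Choose a dense sequence of distinct points $x_i\in\bar B$ and representatives $F(x_i)=(p_{ij})_j$. Let $k(j)$ be the largest $k\le j$ for which $x_i\mapsto p_{ij}$ is $(\Lambda+1)$-Lipschitz on $\{x_1,\dots,x_k\}$. Then $k(j)\to\infty$ along $\mathcal U$. By [LS], Lipschitz maps from subsets of Euclidean space to a CAT(0) space extend with the same constant. We obtain $(\Lambda+1)$-Lipschitz maps $u_j:\bar B\to X_j$ with $\lim_{\mathcal U}u_j=F$.

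Let $F_j$ be the minimizer on $B$ with boundary values $u_j$. By (P2), the $F_j$ are locally uniformly Lipschitz. For $y\in\partial B$, Lemma 2.1 and the maximum principle give
$$d^2(F_j,u_j(y))\le H_y,$$
where $H_y$ is the harmonic function with boundary values $(\Lambda+1)^2|\cdot-y|^2$. Thus $F_\infty=\lim_{\mathcal U}F_j$ is well defined and locally Lipschitz, and $d(F_\infty,F)\to0$ at $\partial B$.

For $p=(p_j)\in X$, equicontinuity gives a subsequence along which $\Phi_{F_j}\to\Phi_{F_\infty}$ and $d^2(F_j,p_j)\to d^2(F_\infty,p)$ locally uniformly. By (2.2), $F_\infty$ satisfies (2.3). Lemma 2.2 and the maximum principle now give $F_\infty=F$.

By Proposition 3.1(b), $G_{F_j}\to G_F$ in $L^1_{\rm loc}(B)$ along such a subsequence. So $\Sigma_\ell(G_{F_j})\ge0$ passes to the limit. ∎

## 6. Proof of Theorem A

Lipschitz equivariant maps $\widetilde S\to X$ exist [KS, §2.6]; fix one, $u_0$. If the identity $(S,J)\to(S,J')$ is $k$-quasiconformal, the two energies of any map differ by at most a factor $k$. Hence $E_\rho$ is continuous, and it is either identically zero or everywhere positive. Assume the latter.

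Take a holomorphic map to $\mathcal T$ from a neighbourhood of a closed disc $\bar D$ with coordinate $t$. Let $E(t)$ be the pullback of $E_\rho$. We must show that $-1/E$ is subharmonic on $D$.

**Step 1: stretching the base.** Pull back the universal curve, and identify it smoothly over $\bar D$ with $S\times\bar D$, compatibly with the markings. The curvature of the relative canonical bundle, with its fibrewise hyperbolic metric, gives a closed real $(1,1)$-form $\omega_0$ that is positive on the fibres. Put $\theta=i\,dt\wedge d\bar t$ and $\nu=\omega_0\wedge\theta$.

Let $V$ be the vertical tangent bundle and $H$ its $\omega_0$-orthogonal complement. On $H$ we have $\omega_0=\kappa\theta$ for a smooth bounded function $\kappa$. For large $\lambda$ the form $\omega_\lambda=\omega_0+\lambda\theta$ is Kähler, with volume form $(\lambda+\kappa)\nu$. The energy of an equivariant map $u:\widetilde S\times D\to X$ is
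$$\mathcal E_\lambda(u)=\tfrac12\int_{S\times D}\big((\lambda+\kappa)e_u^V+e_u^H\big)\nu.\tag{6.1}$$
Here $e_u^V$ and $e_u^H$ are the traces of $G_u$ on $(V,\omega_0)$ and $(H,\theta)$. If $u$ is locally Lipschitz, then for almost every $t$ the energy of $u(\cdot,t)$ is
$$E_u(t)=\tfrac12\int_{S\times\{t\}}e_u^V\,\omega_0=\int_{S\times\{t\}}T\ \ge\ E(t).$$

Let $F_\lambda$ minimize $\mathcal E_\lambda$ among equivariant maps with boundary values $u_0$ on $\widetilde S\times\partial D$. It exists for every $\rho$, by the proof of [KS, Theorem 2.2]. Namely, for a minimizing sequence $w_j$, comparison with the midpoint maps gives $\int|\nabla d(w_i,w_j)|^2\to0$. The functions $d(w_i,w_j)$ descend to $S\times D$ and have zero trace. By the Poincaré inequality the sequence converges in $L^2$, and its limit is a minimizer. In particular, $F_\lambda$ is harmonic and locally Lipschitz in the interior.

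**Step 2: the limit $\lambda\to\infty$.** We claim that
$$E_{F_\lambda}\to E\ \text{ in }L^1(D),\qquad\lambda^{-1}\int e^H_{F_\lambda}\,\nu\to0.\tag{6.2}$$

Fix $\varepsilon\in(0,1)$. By continuity and the Vitali covering theorem, there are finitely many disjoint closed discs $D_j\subset D$ and Lipschitz equivariant maps $u_j:\widetilde S\to X$ with two properties. The discs cover all of $D$ but area $\varepsilon$, and $u_j$ has energy less than $E(t)+\varepsilon$ for every $t\in D_j$.

Choose smooth cutoffs $\chi_j$ with values in $[0,1]$, supported in the interior of $D_j$, so that the sets $\{\chi_j=1\}$ cover all but area $2\varepsilon$. For $t\in D_j$, let $u(x,t)$ be the point at fraction $\chi_j(t)$ of the geodesic from $u_0(x)$ to $u_j(x)$. Elsewhere put $u(x,t)=u_0(x)$.

This is a Lipschitz competitor, independent of $\lambda$. By convexity of energy, $E_u(t)$ is bounded independently of $\varepsilon$. Therefore
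$$\limsup_{\lambda\to\infty}\lambda^{-1}\mathcal E_\lambda(F_\lambda)\le\lim_{\lambda\to\infty}\lambda^{-1}\mathcal E_\lambda(u)=\int_DE_u\,\theta\le\int_DE\,\theta+C\varepsilon .$$
On the other hand, (6.1) gives
$$\lambda^{-1}\mathcal E_\lambda(F_\lambda)\ge\Big(1-\frac{\sup|\kappa|}\lambda\Big)\int_DE_{F_\lambda}\theta+\frac1{2\lambda}\int e^H_{F_\lambda}\nu.$$
Since $E_{F_\lambda}\ge E$ and $\varepsilon$ is arbitrary, (6.2) follows.

**Step 3: integration over the fibres.** As in the smooth computation of [KWZ], we integrate along the fibres. Fix $c\in\mathbb C$ and put $\ell=ct+\bar c\bar t$. Apply Theorem 5.1 to $F_\lambda$. The inequality descends to $S\times D$, and we test it against $\varphi(t)$, where $0\le\varphi\in C_c^\infty(D)$.

The $\omega_\lambda$-gradient of $\ell$ is $(\lambda+\kappa)^{-1}$ times a fixed horizontal vector field. Hence
$$G_{F_\lambda}(\nabla\ell,\nabla\ell)\,\omega_\lambda^2\le C|c|^2\lambda^{-1}e^H_{F_\lambda}\,\nu.$$
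Integrating by parts in the other terms of $\Sigma_\ell$, we obtain
$$\int_DE_{F_\lambda}\big(\varphi_{t\bar t}-4\operatorname{Re}(\bar c\varphi_t)+2|c|^2\varphi\big)\theta\ \ge\ -C_\varphi|c|^2\lambda^{-1}\int e^H_{F_\lambda}\nu.$$
By (6.2), for every $c\in\mathbb C$,
$$E_{t\bar t}+4\operatorname{Re}(\bar cE_t)+2|c|^2E\ge0.\tag{6.3}$$

These inequalities have constant coefficients, so they hold pointwise for every mollification $\tilde E>0$ of $E$. At a given point take $c=-\tilde E_t/\tilde E$. This gives $\tilde E_{t\bar t}\ge2|\tilde E_t|^2/\tilde E$, that is,
$$(-1/\tilde E)_{t\bar t}=\tilde E^{-2}\big(\tilde E_{t\bar t}-2|\tilde E_t|^2/\tilde E\big)\ge0.$$
The mollifications converge locally uniformly, so $-1/E$ is subharmonic. Finally, $\log E$ and $E$ are increasing convex functions of $-1/E$. ∎

## 7. Proof of Theorem B

Let $m=\dim_{\mathbb C}Y$ and $G=G_F$. Fix $p\in X$ and put $w=d^2(F,p)$. We first prove the inequality of currents
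$$i\partial\bar\partial w\ge2T.\tag{7.1}$$
For $m=1$ this is Lemma 2.1, so let $m\ge2$. We work in holomorphic charts.

**Step 1: vanishing of the Siu–Sampson measure.** For a unitary frame $Z_1,\dots,Z_m$ of $(1,0)$-vectors, (5.1) generalizes to
$$\mu:=i\partial\bar\partial T\wedge\omega^{m-2}=c_m\sum_{a,b}\mathcal R(G)(Z_a,Z_b,\bar Z_a,\bar Z_b)\,\omega^m,\qquad c_m>0.$$
By Proposition 3.1, $\mu$ is a measure with nonnegative singular part.

For a smooth harmonic map $f$ to a manifold of nonpositive Hermitian curvature, the Siu–Sampson formula bounds the same expression below by a positive dimensional constant times $|\beta_f|^2\omega^m$. So (4.2) shows that $\mu\ge0$.

The form $T$ descends to the compact manifold $Y$, and $\omega$ is closed. Thus $\mu(Y)=0$, and so $\mu=0$. Using (4.2) again, for almost every $x_0$,
$$\int\varphi_r|\beta_{f_r}|^2\to0.\tag{7.2}$$

**Step 2: the coordinate Hessian of $w$ is a measure with positive semidefinite singular part.** Use the setting of Proposition 3.1, with $x,v\in B_1$ and $h\le1/8$. Let $M$ be the midpoint of $F(x-hv)$ and $F(x+hv)$, and put $\delta_h(x,v)=d(M,F(x))$. Convexity of $d^2(\cdot,p)$ gives
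$$w(x+hv)+w(x-hv)-2w(x)\ge-C\delta_h(x,v).\tag{7.3}$$

Write $\Phi_\pm=\Phi_F(x,x\pm hv)$ and $\Phi_*=\Phi_F(x+hv,x-hv)$. The CAT(0) inequality gives $4\delta_h^2\le2\Phi_++2\Phi_--\Phi_*$. By the definition of $K$, for almost every $(x,v)$,
$$\Phi_++\Phi_--\Phi_*=-2\int_0^h\!\!\int_{-h}^0K(x+sv,x+s'v)(v,v)\,ds'\,ds.$$
To justify this, mollify $\Phi_F$ and note that $(x,v)\mapsto(x+sv,x+s'v)$ is invertible for $s\ne s'$. Adding the bounds (2.1) for $\Phi_+$ and $\Phi_-$ yields
$$4\delta_h^2\le\int_0^h\!\!\int_{-h}^0Q(x+sv,x+s'v)(v)\,ds'\,ds.$$
By (3.1), the integrand has integral at most $C(s-s')^2$ over $(x,v)\in B_1\times B_1$. So $h^{-2}\delta_h$ is bounded in $L^2(B_1\times B_1)$.

Divide (7.3) by $h^2$ and take a weak limit. We get $v^iv^j\partial_i\partial_jw\ge-\Gamma(x,v)$ with $\Gamma\in L^2$. Every positive definite matrix has the form $A^{ij}=\int\chi(v)v^iv^j\,dv$ with $0\le\chi\in C_c^\infty(B_1)$. So $A^{ij}\partial_i\partial_jw$ is bounded below by an $L^2$ function, and is a measure with nonnegative singular part. Positive definite matrices span the symmetric matrices and are dense in the semidefinite ones. This proves Step 2.

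**Step 3: the absolutely continuous part.** For a constant real vector $a$, put $\Box=\partial_a^2+\partial_{Ja}^2$. Let $f=f_r$. Let $M_1$ be the midpoint of $f(x\pm ha)$, let $M_2$ be that of $f(x\pm hJa)$, and let $M$ be the midpoint of $M_1$ and $M_2$. Taylor's formula in normal coordinates at $f(x)$ gives, locally uniformly in $x$,
$$d(M,f(x))=\tfrac14h^2|\nabla_a\partial_af+\nabla_{Ja}\partial_{Ja}f|+o(h^2)\le Ch^2|\beta_f|+o(h^2).$$
By the CAT(0) inequality in $X$, the sum of the values of $d^2(\cdot,p)$ at the four points is at least
$$4d^2(M,p)+\tfrac12\Phi_f(x+ha,x-ha)+\tfrac12\Phi_f(x+hJa,x-hJa).$$
Subtract $4d^2(f(x),p)$, divide by $h^2$, and let $h\to0$. This gives
$$\Box\,d^2(f,p)\ge2G_f(a,a)+2G_f(Ja,Ja)-C|\beta_f|,$$
with $C$ independent of $r$.

Test against $\varphi_r$ and use (4.2) and (7.2). The measure $\Box w-2G(a,a)-2G(Ja,Ja)$ then has nonnegative density almost everywhere. By Step 2 it is a nonnegative measure. Since $a$ is arbitrary, this is (7.1).

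**Step 4: restriction to curves.** The assertion is local, so let $\gamma$ map a disc into a chart. Put $\gamma_b=\gamma+b$ for small $b\in\mathbb C^m$. Pull (7.1) back by the holomorphic submersion $(\zeta,b)\mapsto\gamma_b(\zeta)$. By Fubini, for a fixed test function $\varphi\ge0$ and almost every $b$,
$$\int(w\circ\gamma_b)\,\Delta\varphi\ge2\int\varphi\,e_{F\circ\gamma_b}.$$
Let $b\to0$ through such values and use (2.2). Then $F\circ\gamma$ satisfies (2.3), so it is harmonic by Lemma 2.2. ∎

## 8. Proof of Theorem C

Let $(N,g_0)$ be a compact complex hyperbolic surface, with sectional curvatures in $[-4,-1]$. It is projective. By Bertini's theorem, a small disc $D$ in a pencil of hyperplane sections parametrizes distinct smooth connected curves $C_t\subset N$. They have genus at least two, and they all have the same area $a$.

Marking this family gives a holomorphic map $\tau:D\to\mathcal T$. The inclusions of the $C_t$ lie in one homotopy class, which determines $\rho$.

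Fix $t_1\ne0$ in $D$. Choose a smooth $\psi\ge0$ on $N$ that vanishes near $C_0$ and is positive somewhere on $C_{t_1}$. For small $s>0$ the metric $g_s=(1-s\psi)g_0$ has sectional curvatures in $[-4-\varepsilon,-1+\varepsilon]$. Compute $E_\rho$ with this metric.

The inclusion of $C_0$ is harmonic for $g_0$, and so also for $g_s$. Since $g_s$ is negatively curved, the inclusion minimizes energy in its homotopy class. Thus $E_\rho(\tau(0))=a$. Using the inclusion of $C_t$ as a competitor,
$$E_\rho(\tau(t))\le a-s\int_{C_t}\psi\,dA_{g_0}\le a,$$
and the last inequality is strict at $t_1$. So $E_\rho\circ\tau$ is nonconstant and attains its maximum at an interior point. It is therefore not subharmonic.

An isometric copy of $\widetilde N$ in a CAT(0) space is closed and convex. The remaining assertions therefore follow from Theorem A. ∎
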